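\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{lemma}[theo]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{dhef}[theo]{\sc Definition}
\newtheorem{remark}[theo]{\sc Remark}
\newtheorem{example}[theo]{\sc Example}
\newcommand{\re}{\mathbb{R}}
\newcommand{\huz}{H^1_0(\Omega)}
\newcommand{\elle}[1]{L^{#1}(\Omega)}
\newcommand{\D}{\nabla}
\newcommand{\io}{\int_\Omega}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\title[Sharp solvability conditions]{Sharp solvability conditions for elliptic equations with a singular quadratic gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
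We study Dirichlet problems modelled on
$$
-\Delta u+\frac{|\D u|^2}{(1-u)^\gamma}=\la f\quad\mbox{in $\Omega\subset\re^N$},\qquad u=0\quad\mbox{on $\partial\Omega$},
$$
with a measurable principal part and an arbitrary increasing singular coefficient. We find the exact condition on this coefficient under which, for every nontrivial $f\ge0$, solutions cease to exist for large $\la$. In the model, for $N\ge2$, it reads $\gamma\le1$; for $\gamma>1$ there is a datum $0<f\le 1$ for which every $\la$ is admissible. If instead $f$ is bounded away from zero on a ball, the exact condition is $\gamma<2$. We also prove existence at the threshold for data locally bounded away from zero, and we identify the limit of the approximating problems beyond it.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Given a bounded open set $\Omega\subset\re^N$, $N\ge1$, and $0\le g\in\elle1$, we consider
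\begin{equation}\label{main}
\begin{cases}
-\dive(M(x)\D u)+h(u)|\D u|^2=g&\mbox{in $\Omega$,}\\
u=0&\mbox{on $\partial\Omega$.}
\end{cases}
\end{equation}
The matrix $M$ is symmetric and measurable, with $M(x)\xi\cdot\xi\ge\alpha|\xi|^2$ and $|M(x)|\le\beta$ for some $0<\alpha\le\beta$. The function $h:[0,\si)\to[0,+\infty)$ is continuous, strictly increasing and unbounded, and we set $H(s)=\int_0^sh$. The model case is $\si=1$, $h(s)=(1-s)^{-\gamma}$, $\gamma>0$.

\begin{dhef}\label{def}
We call $u\in\huz$ a \emph{solution} of \eqref{main} when $0\le u<\si$ a.e., $h(u)|\D u|^2$ is integrable, and the equation holds against all test functions in $\huz\cap\elle\infty$. For $0\le f\in\elle1$ we put, with $\sup\emptyset=0$,
\begin{align*}
\La_f^*&=\sup\{\la>0:\mbox{\eqref{main} with $g=\la f$ has a solution}\},\\
\La_f&=\sup\{\la>0:\mbox{\eqref{main} with $g=\la f$ has a solution with $\|u\|_\infty<\si$}\}.
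\end{align*}
\end{dhef}

This problem is the subject of a paper by Boccardo, Leonori, Orsina and Petitta \cite{blop}, which is the closest work to ours. They show that \eqref{main} is solvable for every $g$ if $\sqrt h\notin L^1(0,\si)$ \cite[Theorem 1.2]{blop}, and that $\La_f>0$ if $f\in\elle p$, $p>N/2$ \cite[Theorem 1.7]{blop}. For nontrivial $f$ in this class they prove $\La^*_f<+\infty$ in two cases \cite[Theorems 1.9 and 1.10]{blop}:
\begin{itemize}
\item $h\in L^1(0,\si)$;
\item $M\equiv I$, $h(s)\sim C(\si-s)^{-\gamma}$ with $1\le\gamma<2$, and $f\ge\rho>0$ in $\Omega$.
\end{itemize}
They leave open what happens at and beyond $\La_f$, and they state a conjecture on the limit of the approximating problems. A related equation, whose solutions may cross the singular level, is treated in \cite{gs}.

Our first result removes the restrictions on $M$ and $h$ from the second case.

\begin{theo}\label{tball}
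Let $0\le f\in\elle1$, with $f\ge\rho>0$ in a ball $B_R\subset\Omega$. Then $\La_f^*<+\infty$ if and only if $\sqrt h\in L^1(0,\si)$, and
$$
\La_f^*\le\frac{C(N,\alpha,\beta)}{\rho R^2}\Big(\sqrt\si+\int_0^\si\sqrt h\Big)^2.
$$
\end{theo}

One would expect the lower bound on $f$ to be superfluous. This is false for $N\ge2$: general data are governed by a different condition, which depends on the dimension. The following is our main result.

\begin{theo}\label{tall}
Let $N\ge2$, and consider the condition
\begin{equation}\label{log}
\limsup_{s\to\si^-}\frac{H(s)}{|\log(\si-s)|^{N/(N-1)}}<+\infty.
\end{equation}
\begin{itemize}
\item[a)] If \eqref{log} holds, then $\La_f^*<+\infty$ for every $f\in\elle1$ with $f\ge0$, $f\not\equiv0$.
\item[b)] If \eqref{log} fails, there is $f$ with $0<f\le1$ a.e.\ and $\La_f=\La_f^*=+\infty$.
\end{itemize}
For $N=1$, the conclusion of {\rm a)} holds if and only if $\sqrt h\in L^1(0,\si)$.
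\end{theo}

\begin{remark}
If $h(s)=(\si-s)^{-1}|\log(\si-s)|^b$ near $\si$, then \eqref{log} means $b\le1/(N-1)$. In the model it means $\gamma\le1$. The summary that follows \cite[Theorem 1.10]{blop} asserts $\La_f<+\infty$ for $0<\gamma<2$ without repeating the assumption $f\ge\rho$. By Theorem \ref{tall}, that assumption can be omitted for $\gamma=1$, but not for $1<\gamma<2$ and $N\ge2$.
\end{remark}

To describe what replaces the solution when it does not exist, we allow $u$ to stay at the level $\si$. We write $Q(u)=h(u)|\D u|^2$ on $\{u<\si\}$, and $Q(u)=0$ on $\{u=\si\}$.

\begin{dhef}
We call $u\in\huz$ a \emph{relaxed solution} of \eqref{main} when $0\le u\le\si$, $Q(u)\in\elle1$, and
\begin{equation}\label{rel}
\io M\D u\cdot\D\vp+\io Q(u)\vp=\int_{\{u<\si\}}g\vp\qquad\forall\vp\in\huz\cap\elle\infty.
\end{equation}
\end{dhef}

Solutions are precisely the relaxed solutions with $|\{u=\si\}|=0$. As in \cite{blop}, let $h_n$ be the continuous function which is $0$ on $(-\infty,0]$, linear on $[0,\frac1n]$, equal to $\min\{h,n\}$ on $[\frac1n,\si)$ and to $n$ on $[\si,+\infty)$. Let $u_n\in\huz\cap\elle\infty$ solve the equation in \eqref{main} with $h_n$ and $\min\{g,n\}$ in place of $h$ and $g$.

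\begin{theo}\label{trel}
For every $0\le g\in\elle1$ there is exactly one relaxed solution $u$. Moreover $u_n\to u$ in $\huz$, and
$$
h_n(u_n)|\D u_n|^2\rightharpoonup Q(u)+g\chi_{\{u=\si\}}\quad\mbox{weakly$^*$ as measures}.
$$
If $g$ is bounded, then $u$ is continuous in $\Omega$, and
\begin{equation}\label{quad}
\si-u(y)\le C(N,\alpha,\beta)\|g\|_\infty|x-y|^2
\end{equation}
whenever $u(x)=\si$ and $B_{3|x-y|}(x)\subset\Omega$.
\end{theo}

Thus no measure concentrates on the boundary of the flat zone, and for bounded data $\D u$ vanishes at each point of this boundary in $\Omega$. This proves the conjecture of \cite[Section 5]{blop}, with no regularity assumption on the flat zone. The next theorem answers the questions of \cite[Section 6]{blop}, which are posed for the Laplacian and smooth data.

\begin{theo}\label{tend}
Let $\sqrt h\in L^1(0,\si)$, and let $f\in\elle p$, $p>\max\{1,N/2\}$, have a positive lower bound on each compact subset of $\Omega$.
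\begin{itemize}
\item[a)] We have $0<\La_f^*<+\infty$, and \eqref{main} with $g=\la f$, $\la>0$, has a solution if and only if $\la\le\La_f^*$.
\item[b)] If moreover $M\equiv I$, $\Omega$ is Lipschitz and $f\in C(\Omega)$, then $\La_f^*=\La_f$.
\end{itemize}
\end{theo}

Examples \ref{exa} and \ref{exb} show that a) may fail if $f$ vanishes on a ball, and that b) may fail for a discontinuous $f$ lying between two positive constants. We do not decide whether b) holds for nonconstant continuous $M$.

\medskip

Several ideas below come from earlier work. The exponential change of unknown is the one used in \cite{as,blop}. For the Laplacian it leads to a dead core problem, where the integrability of $\sqrt h$ corresponds to V\'azquez's condition \cite{vaz}; for that circle of questions with rough coefficients see \cite{jul,ss}. Comparing $\theta u$ with $v$ is a known device for convex Hamiltonians, see \cite{at} and its references; other comparison principles for quadratic gradient terms are in \cite{as,bm}. The exponent in \eqref{log} comes from a Marcinkiewicz type estimate, inspired by the work of Jones and Makarov on harmonic measure \cite{jm} and by the related results on mean porosity in \cite{kr,nie}.

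Relaxed solutions are constructed in Section 2, and Section 3 contains the local estimates. Nonexistence is proved in Section 4, the datum of Theorem \ref{tall} b) is built in Section 5, and Section 6 concerns the threshold.

\medskip

{\bf Notation.} We write $Lv=-\dive(M\D v)$ and $N'=N/(N-1)$. Inequalities, suprema and infima are meant up to null sets. The exponent $q$ always satisfies $q>\max\{1,N/2\}$, and
$$
[g]_{x,r}=\Big(r^{-N}\int_{B_{2r}(x)}|g|^q\Big)^{1/q}.
$$
We use two classical estimates (\cite{tr}; see \cite[Theorem A]{ss}) for $0\le v\in H^1(B_{2r})$, all balls being centred at $x$. If $Lv+av\ge-b$ and $r^2[a]_{x,r}\le1$, then
\begin{equation}\label{wh}
\Big(r^{-N}\int_{B_{3r/2}}v^{\eps_0}\Big)^{1/\eps_0}\le C\Big(\inf_{B_r}v+r^2[b]_{x,r}\Big),
\end{equation}
where $\eps_0>0$ and $C$ depend on $N,\alpha,\beta,q$. If $Lv\le0$, then for every $\eps>0$
\begin{equation}\label{lm}
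\sup_{B_r}v\le C_\eps\Big(r^{-N}\int_{B_{3r/2}}v^{\eps}\Big)^{1/\eps}.
\end{equation}
For $N=1$ they follow by adding a dummy variable.

\section{The limit of the approximating problems}

We start with a comparison principle.

\begin{lemma}\label{comp}
Let $u_1$ be a relaxed solution in $\Omega$ with datum $g_1$. Let $u_2$ be a relaxed solution in a bounded open set $\Omega'\supset\Omega$ with datum $g_2$, the two matrices agreeing in $\Omega$. If $0<\theta\le1$ and $\theta g_1\le g_2$ in $\Omega$, then $\theta u_1\le u_2$ in $\Omega$.
\end{lemma}

\begin{proof}
It suffices to treat $\theta<1$. Put $z=\theta u_1-u_2$. Since $0\le z^+\le u_1$, we have $z^+\in\huz$. On $\{z>0\}$ we have $u_2<\theta\si$ and $u_2<u_1$. Hence $Q(u_1)\ge h(u_2)|\D u_1|^2$ there; recall that $\D u_1=0$ a.e.\ on $\{u_1=\si\}$. By convexity,
$$
|\D u_2|^2\le\theta|\D u_1|^2+\frac{|\D z|^2}{1-\theta}.
$$
Therefore, on $\{z>0\}$,
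$$
Q(u_2)-\theta Q(u_1)\le\frac{h(\theta\si)}{1-\theta}|\D z|^2,\qquad\theta g_1\chi_{\{u_1<\si\}}\le g_2\chi_{\{u_2<\si\}}.
$$
Testing both equations with $e^{kz^+}-1$, we get
$$
k\alpha\io|\D z^+|^2e^{kz^+}\le\frac{h(\theta\si)}{1-\theta}\io|\D z^+|^2e^{kz^+}.
$$
For $k$ large this forces $z^+=0$.
\end{proof}

For the Laplacian, the next fact is contained in \cite{apr}.

\begin{lemma}\label{zero}
Let $0\le v\in H^1(\Omega)\cap\elle\infty$, with $Lv=F\in\elle1$. Then $F=0$ a.e.\ on $\{v=0\}$.
\end{lemma}

\begin{proof}
Let $x_0$ be a density point of $\{v=0\}$ and a Lebesgue point of $F$. The function $v_r(x)=r^{-2}v(x_0+rx)$ solves $L_rv_r=F_r$ in $B_4$, where $L_r$ has the same ellipticity constants as $L$ and $F_r\to F(x_0)$ in $L^1(B_4)$ as $r\to0$. Write $v_r=\zeta_r+\eta_r$ with $\zeta_r\in H^1_0(B_4)$ and $L_r\eta_r=0$. Then $\eta_r\ge0$. By Stampacchia's estimate for $L^1$ data \cite{st}, $\zeta_r$ is bounded in $W^{1,m}_0(B_4)$ for $m=1+1/N$.

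We have $\eta_r=-\zeta_r$ on $\{v_r=0\}$, and $|B_1\cap\{v_r\neq0\}|\to0$. So $\inf_{B_1}\eta_r$ stays bounded, and the Harnack and Caccioppoli inequalities bound $\D\eta_r$ in $L^2(B_1)$. Thus $\D v_r$ is bounded in $L^m(B_1)$ and vanishes outside a set of infinitesimal measure. It follows that $\D v_r\to0$ in $L^1(B_1)$. Hence $F_r\to0$ in $\mathcal D'(B_1)$, and $F(x_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trel}, first part]
Uniqueness follows from Lemma \ref{comp}, so we may argue along subsequences. Set $Q_n=h_n(u_n)|\D u_n|^2$. By \cite[Proposition 2.2]{blop}, $u_n\ge0$, $\io Q_n\le\io g$, and a subsequence converges strongly in $\huz$ to some $u$ with $0\le u\le\si$. We may assume that $u_n$ and $\D u_n$ converge a.e. Put $Z=\{u=\si\}$. Then $Q_n\to Q(u)$ a.e.\ outside $Z$ (on $\{u=0\}$ because $\D u=0$ there), so $Q(u)\in\elle1$ by Fatou's lemma.

Let $0\le\vp\in C_c^\infty(\Omega)$ and $\xi_\delta(s)=\min\{1,(s-\si+2\delta)^+/\delta\}$. Test the equation for $u_n$ with $\xi_\delta(u_n)\vp$ and drop the nonnegative term containing $\xi_\delta'$:
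$$
\io Q_n\xi_\delta(u_n)\vp\le\io\xi_\delta(u_n)(g\vp-M\D u_n\cdot\D\vp).
$$
As $n\to\infty$ and then $\delta\to0$, the right hand side tends to $\int_Zg\vp$. For large $n$ we have $(1-\xi_\delta(u_n))Q_n\le h(\si-\delta)|\D u_n|^2$, so this sequence converges in $\elle1$ to $(1-\xi_\delta(u))Q(u)$. Together with Fatou's lemma, this gives
$$
\io Q(u)\vp\le\lim_n\io Q_n\vp\le\io Q(u)\vp+\int_Zg\vp,
$$
where the limit exists by the equation. Hence $Q_n\rightharpoonup Q(u)+\nu$ for a function $\nu$ with $0\le\nu\le g\chi_Z$, and $Lu+Q(u)=g-\nu$. Lemma \ref{zero}, applied to $\si-u$, yields $\nu=g\chi_Z$. A density argument gives \eqref{rel}.
\end{proof}

From now on $u_\la$ denotes the relaxed solution with datum $\la f$. By Lemma \ref{comp},
\begin{equation}\label{mono}
\frac\mu\la\,u_\la\le u_\mu\le u_\la\qquad\mbox{for }0<\mu<\la.
\end{equation}
So $\la\mapsto u_\la$ is nondecreasing and continuous with values in $\elle\infty$. A solution exists for $\la<\La_f^*$, and $\La_f^*\le\la$ whenever $|\{u_\la=\si\}|>0$.

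\section{Local estimates}

For $c\in\{\alpha,\beta\}$ and $0\le s<\si$ we define
$$
\psi_c(s)=\int_s^\si e^{-H/c},\qquad V_c(s)=-\frac{\psi_c'(s)}{\psi_c(s)},\qquad T(s)=\int_0^sV_\alpha=\log\frac{\psi_\alpha(0)}{\psi_\alpha(s)}.
$$
We put $\psi_c(\si)=0$ and $T(\si)=+\infty$, so that $T$ is an increasing bijection of $[0,\si]$ onto $[0,+\infty]$. Finally, we set
$$
W=V_\alpha\circ T^{-1},\qquad\Phi(s)=\int_s^\si\sqrt{V_\alpha}=\int_{T(s)}^{+\infty}W^{-1/2}.
$$

\begin{lemma}\label{calc}
The following properties hold.
\begin{itemize}
\item[i)] $V_c$ is nondecreasing, $V_c(s)\ge\max\{h(s)/c,\,1/(\si-s)\}$, and $V_\beta\le V_\alpha\le\frac\beta\alpha V_\beta$.
\item[ii)] $0\le W'\le W$, and for every $k>0$
$$
\Phi(s)\le k\sum_{j\ge0}W(T(s)+jk)^{-1/2}\le e^{k/2}\Phi(s).
$$
\item[iii)] $2\sqrt{\si-s}\le\Phi(s)\le\alpha^{-1/2}\int_s^\si\sqrt h+2\sqrt{\si-s}$.
\item[iv)] For $N\ge2$, \eqref{log} is equivalent to $\liminf_{t\to+\infty}t^{-1/N'}\log W(t)>0$.
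\end{itemize}
\end{lemma}

\begin{proof}
Write $1/V_c(s)=\int_0^{\si-s}e^{-\phi(\tau)/c}d\tau$, where $\phi(\tau)=H(s+\tau)-H(s)\ge h(s)\tau$. This gives the lower bounds for $V_c$, and $V_\beta\le V_\alpha$. Since $\phi$ is convex and $\phi(0)=0$, we have $\phi(\alpha\tau/\beta)/\alpha\le\phi(\tau)/\beta$; a change of variable then gives $1/V_\alpha\ge(\alpha/\beta)/V_\beta$. Moreover,
$$
V_c'=V_c(V_c-h/c)\in[0,V_c^2].
$$
This completes i) and shows $0\le W'\le W$, from which ii) follows. The same identity gives
$$
\sqrt{V_\alpha}=\frac h\alpha V_\alpha^{-1/2}-2\big(V_\alpha^{-1/2}\big)'.
$$
Integrating and using i), we obtain iii).

Assume \eqref{log}. From $\psi_\alpha(s)\ge\frac{\si-s}2e^{-H((s+\si)/2)/\alpha}$ we get, near $\si$,
$$
T(s)\le C|\log(\si-s)|^{N'}\le C(\log V_\alpha(s))^{N'}.
$$
Conversely, if $W(t)\ge\exp(c_0t^{1/N'})$ for large $t$, then near $\si$
$$
\si-s=\int_{T(s)}^{+\infty}\frac{dt}{W(t)}\le\exp\Big(-\frac{c_0}2T(s)^{1/N'}\Big).
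$$
Since $T\ge H/\alpha$ by i), \eqref{log} follows.
\end{proof}

In the rest of this section $u$ is the relaxed solution with datum $g$, and $U=T(u)$. We test \eqref{rel} with $\vp\,e^{-H(\min\{u,k\})/c}$ and let $k\to\si^-$, which is allowed since $Q(u)\in\elle1$. We find
$$
L\psi_c(u)+ge^{-H(u)/c}\chi_{\{u<\si\}}=h(u)e^{-H(u)/c}\Big(|\D u|^2-\frac1cM\D u\cdot\D u\Big)\chi_{\{u<\si\}}.
$$
The right hand side is nonpositive for $c=\alpha$ and nonnegative for $c=\beta$. Therefore
\begin{align}
L(e^{-U})+gW(U)e^{-U}\chi_{\{u<\si\}}&\le0,\label{sub}\\
L\psi_\beta(u)+ge^{-H(u)/\beta}\chi_{\{u<\si\}}&\ge0.\label{sup}
\end{align}

The first estimate says that $U$ grows where the datum is thick.

\begin{lemma}\label{grow}
There are $A,\kappa>0$, depending only on $N,\alpha,\beta$, with the following property. Let $B_{2r}(y)\subset\Omega$, $\rho>0$ and $t\ge0$ satisfy
$$
|\{g\ge\rho\}\cap B_r(y)|\ge2^{-N-1}|B_r|,\qquad\rho W(t)r^2\ge A.
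$$
If $U\ge t$ in $B_{2r}(y)$, then $U\ge t+\kappa$ in $B_r(y)$.
\end{lemma}

\begin{proof}
Let $w=e^{t-U}$, so that $0\le w\le1$ in $B_{2r}(y)$, and let $E=\{g\ge\rho\}\cap B_r(y)$. By \eqref{sub}, $Lw+Ar^{-2}\chi_Ew\le0$. Testing with $w\eta^2$, where $\eta$ is a standard cutoff between the two balls, gives $\int_Ew^2\le Cr^N/A$. If $A$ is large, then $w\le1/2$ on at least half of $E$. Now \eqref{wh}, applied to $1-w$, gives $1-w\ge c(N,\alpha,\beta)>0$ in $B_r(y)$.
\end{proof}

The second estimate limits the speed at which $U$ can decrease.

\begin{lemma}\label{harn}
Let $g\in\elle q$. Then $u$ is continuous in $\Omega$. Moreover, there is $C_0=C_0(N,\alpha,\beta,q)>0$ such that, if $B_{2r}(x)\subset\Omega$ and
$$
U(x)\ge t\ge0,\qquad W(t)r^2[g]_{x,r}\le1,
$$
then $U\ge t-C_0$ in $\overline{B_r(x)}$.
\end{lemma}

\begin{proof}
Fix $x\in\Omega$. We have $L\psi_\alpha(u)\le0$ and $L\psi_\beta(u)\ge-g$. Apply \eqref{wh} to
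$$
\sup_{B_{2r}(x)}\psi_\alpha(u)-\psi_\alpha(u)\qquad\mbox{and to}\qquad\psi_\beta(u)-\inf_{B_{2r}(x)}\psi_\beta(u),
$$
and let $r\to0$. In both cases the right hand side tends to zero. So the essential lower limit and the essential upper limit of $u$ at $x$ are both approximate limits of $u$ at $x$. They must coincide, and $u$ has a continuous representative.

Now let $s=T^{-1}(t)$ and $v=1+\psi_\beta(u)/\psi_\beta(s)$. Considering separately $u\ge s$ and $u<s$, we see from Lemma \ref{calc} i) that
$$
e^{-H(u)/\beta}\le V_\beta(s)\big(\psi_\beta(s)+\psi_\beta(u)\big).
$$
Thus \eqref{sup} gives $Lv+W(t)gv\ge0$. Since $v(x)\le2$, \eqref{wh} yields $\int_{B_{3r/2}(x)}v^{\eps_0}\le Cr^N$. Where $u<s$ we have
$$
e^{t-U}=\exp\int_u^sV_\alpha\le\exp\Big(\frac\beta\alpha\int_u^sV_\beta\Big)\le v^{\beta/\alpha},
$$
and $e^{t-U}\le1\le v^{\beta/\alpha}$ elsewhere. As $L(e^{t-U})\le0$, the claim follows from \eqref{lm} with $\eps=\eps_0\alpha/\beta$.
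\end{proof}

We iterate this along segments. Extend $g$ by zero outside $\Omega$, and define the maximal function
$$
g^*(\xi)=\sup\{[g]_{x,r}:\xi\in B_{2r}(x)\}.
$$

\begin{lemma}\label{seg}
Let $g\in\elle q$, $u(x)=\si$ and $B_{3|x-y|}(x)\subset\Omega$. Then
$$
\Phi(u(y))\le C(N,\alpha,\beta,q)\int_{[x,y]}\sqrt{g^*}\,d\mathcal H^1.
$$
\end{lemma}

\begin{proof}
We may assume $t=U(y)<+\infty$. Put $t_j=t+jC_0$ and fix $J\ge2$. We construct consecutive points $x_J=x,x_{J-1},\dots,x_1$ of the segment with $U(x_j)\ge t_j$.

Let $x_j$ be given, $j\ge2$. The function $r\mapsto W(t_j)r^2[g]_{x_j,r}$ is continuous and tends to $0$ as $r\to0$. At $r=|x_j-y|$ it exceeds $1$, since otherwise Lemma \ref{harn} would give $U(y)\ge t_{j-1}>t$. So it equals $1$ at some $r_j<|x_j-y|$. Let $x_{j-1}$ be the point of $[x_j,y]$ at distance $r_j$ from $x_j$. Then $U(x_{j-1})\ge t_{j-1}$ by Lemma \ref{harn}, and $g^*\ge W(t_j)^{-1}r_j^{-2}$ on $[x_j,x_{j-1}]$. Summing over $j$,
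$$
\sum_{j=2}^JW(t_j)^{-1/2}\le\int_{[x,y]}\sqrt{g^*}\,d\mathcal H^1.
$$
Let $J\to\infty$, and use Lemma \ref{calc} ii) together with $W(t_{j+2})\le e^{2C_0}W(t_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trel}, conclusion]
If $g$ is bounded, take $q=N+1$. Then $u$ is continuous by Lemma \ref{harn}, and $g^*\le C\|g\|_\infty$. Estimate \eqref{quad} follows from Lemma \ref{seg} and Lemma \ref{calc} iii).
\end{proof}

\section{Nonexistence for large data}

\subsection{Data bounded from below on a ball}

\begin{lemma}\label{core}
There is $c_1=c_1(N,\alpha,\beta)>0$ with the following property. If $g\ge\rho>0$ and $u\ge s$ in $B_R(x)\subset\Omega$, and if $\Phi(s)\le c_1\sqrt\rho\,R$, then $u=\si$ in $B_{R/2}(x)$.
\end{lemma}

\begin{proof}
Assume $s<\si$. Let $t_j=T(s)+j\kappa$ and $r_j=(A/(\rho W(t_j)))^{1/2}$. By Lemma \ref{calc} ii), $\sum_j2r_j\le C\rho^{-1/2}\Phi(s)$, which is at most $R/2$ if $c_1$ is small. Put $R_0=R$ and $R_{j+1}=R_j-2r_j$. Lemma \ref{grow} shows inductively that $U\ge t_j$ in $B_{R_j}(x)$. Hence $U=+\infty$ in $B_{R/2}(x)$.
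\end{proof}

\begin{proof}[Proof of Theorem \ref{tball}]
If $\sqrt h\notin L^1(0,\si)$, then $\La_f^*=+\infty$ by \cite[Theorem 1.2]{blop}. Otherwise, Lemma \ref{core} with $s=0$ shows that $u_\la=\si$ on a ball as soon as $\la\rho R^2\ge\Phi(0)^2/c_1^2$. The bound follows from Lemma \ref{calc} iii).
\end{proof}

\subsection{Arbitrary data}

Let $0\le f\in\elle1$, $f\not\equiv0$, and choose $\rho>0$ with $|\{f\ge\rho\}|>0$. By the Lebesgue density theorem and Egorov's theorem, there are a compact set $K$ of positive measure and $r_*>0$ such that, for $x\in K$ and $r\le r_*$,
$$
B_{5r_*}(x)\subset\Omega,\qquad|\{f\ge\rho\}\cap B_r(x)|\ge\tfrac12|B_r|.
$$
We write $d=\dist(\cdot,K)$ and $U=T(u_\la)$.

\begin{lemma}\label{sphere}
Let $x\in K$, $0<R,r\le r_*$ and $t\ge0$. Suppose that $d\le r$ on $\partial B_R(x)$, that $\la\rho W(t)r^2\ge A$, and that $U\ge t$ in $B_{R+4r}(x)$. Then $U\ge t+\kappa$ in $B_R(x)$.
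\end{lemma}

\begin{proof}
For $y\in\partial B_R(x)$, the ball $B_{2r}(y)$ contains a ball of radius $r$ centred on $K$. So $\{f\ge\rho\}$ has density at least $2^{-N-1}$ in $B_{2r}(y)$, and Lemma \ref{grow} gives $U\ge t+\kappa$ there. Since $L(e^{-U})\le0$, the maximum principle extends this bound to $B_R(x)$.
\end{proof}

We next show that most spheres centred at a typical point of $K$ lie very close to $K$. Let $N\ge2$ and $0<\eps\le1/16$, and set
$$
\ell_m=e^{-2^m},\qquad\tau_m=\eps\,2^{-m/(N-1)}.
$$
For $x\in K$ define the closed set
$$
S_m(x)=\{R\in[\ell_{m+1},\ell_m]:d\le\tau_mR\mbox{ on }\partial B_R(x)\}.
$$
The whole interval $[\ell_{m+1},\ell_m]$ has mass $2^m$ for the measure $dR/R$.

\begin{lemma}\label{marc}
For a.e.\ $x\in K$, we have $\int_{S_m(x)}dR/R\ge2^{m-1}$ for all large $m$.
\end{lemma}

\begin{proof}
Let $b_m(x)$ be the mass of $[\ell_{m+1},\ell_m]\setminus S_m(x)$ for $dR/R$, and let $D_m=\{\ell_{m+2}\le d\le\ell_m\}$. We only consider $m$ so large that $\tau_m\ge2\ell_{m+1}$.

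Take $R\in[\ell_{m+1},\ell_m]\setminus S_m(x)$, and let $d_0=d(y_0)$ be the maximum of $d$ on $\partial B_R(x)$. Then $\tau_mR<d_0\le R$. The cap $\partial B_R(x)\cap B_{d_0/2}(y_0)$ has area at least $c\,d_0^{N-1}$, and $d_0/2\le d\le d_0$ on it. In particular its points $y$ belong to $D_m$ and satisfy $|x-y|\le2d(y)/\tau_m$. Hence
$$
c\le\int_{\partial B_R(x)\cap D_m}d(y)^{1-N}\chi_{\{|x-y|\le2d(y)/\tau_m\}}\,d\mathcal H^{N-1}(y).
$$
We integrate with respect to $dR/R$ over these radii, and then over $x\in K$:
\begin{align*}
c\int_Kb_m&\le\int_{D_m}d(y)^{1-N}\int_{\{|x-y|\le2d(y)/\tau_m\}}\frac{dx}{|x-y|}\,dy\\
&=C\tau_m^{1-N}|D_m|=C\eps^{1-N}2^m|D_m|.
\end{align*}
The sets $D_m$ lie in a bounded set, and each point belongs to at most three of them. So $\sum_m2^{-m}b_m$ is integrable on $K$, and $2^{-m}b_m\to0$ a.e.\ on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tall} {\rm a)}]
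By Lemma \ref{calc} iv), $\log W(t)\ge c_0t^{1/N'}$ for some $c_0>0$ and all large $t$. Fix $\eps\le1/16$ such that $c_0(\kappa/(16\eps))^{1/N'}\ge16$, and put
$$
t_m=\frac{\kappa}{16\eps}\,2^{(m-1)N'}.
$$
For large $m$ we then have $\log W(t_m)\ge2^{m+3}$. Using Lemma \ref{marc}, choose $m_0$ and a set $K'\subset K$ of positive measure such that, for all $m\ge m_0$ and $x\in K'$,
\begin{equation}\label{choice}
\ell_m\le r_*,\qquad\tau_m\ge\ell_{m+1},\qquad W(t_m)\ell_{m+2}^2\ge1,\qquad\int_{S_m(x)}\frac{dR}R\ge2^{m-1}.
\end{equation}
We claim that, for such $m$ and $x$ and for $t\ge0$,
\begin{equation}\label{block}
\left.\begin{array}{l}U\ge t\mbox{ in }B_{\ell_m}(x)\\[2pt]\la\rho W(t)\ell_{m+2}^2\ge A\end{array}\right\}\ \Longrightarrow\ U\ge t_{m+1}\mbox{ in }B_{\ell_{m+1}}(x).
\end{equation}
Indeed, set $R_0=\ell_m$ and
$$
R_{j+1}=\max\{R\in S_m(x):(1+4\tau_m)R\le R_j\},
$$
stopping at the first index $j=n$ for which this set is empty. The intervals $(R_j/(1+4\tau_m),R_j]$, $0\le j\le n$, cover $S_m(x)$, and each has mass at most $4\tau_m$. So $4\tau_m(n+1)\ge2^{m-1}$, whence $n\ge2^{mN'}/(16\eps)$, that is, $n\kappa\ge t_{m+1}$. Apply Lemma \ref{sphere} successively with $R=R_{j+1}$ and $r=\tau_mR_{j+1}\ge\ell_{m+2}$. We obtain $U\ge t+n\kappa$ in $B_{R_n}(x)\supset B_{\ell_{m+1}}(x)$, which proves \eqref{block}.

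Now take $\la$ with $\la\rho\ge A$ and $\la\rho W(0)\ell_{m_0+2}^2\ge A$. We use \eqref{block} first with $m=m_0$ and $t=0$, and then with $t=t_m$ for each $m>m_0$, as \eqref{choice} permits. It follows that $U\ge t_m$ in $B_{\ell_m}(x)$ for all $m>m_0$ and $x\in K'$. Since $t_m\to+\infty$, we have $u_\la=\si$ at every Lebesgue point of $u_\la$ in $K'$. Therefore $\La_f^*\le\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tall} for $N=1$]
Necessity is again \cite[Theorem 1.2]{blop}. Let $\sqrt h\in L^1(0,\si)$, and let $x$ be a density point of $K$. Choose $R_0\le r_*$ such that the closed set $S=\{R\in[0,R_0]:x\pm R\in K\}$ has measure at least $R_0/2$. Put $r_j=(A/(\la\rho W(j\kappa)))^{1/2}$. By Lemma \ref{calc}, $\sum_j4r_j\le R_0/4$ for $\la$ large. Define $R_{j+1}=\max\{R\in S:R+4r_j\le R_j\}$. Each step discards a part of $S$ of measure at most $4r_j$, so all the $R_j$ exist and $R_j\ge R_0/4$. Lemma \ref{sphere} gives $U\ge j\kappa$ in $B_{R_j}(x)$. Hence $u_\la=\si$ in $B_{R_0/4}(x)$.
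\end{proof}

\section{A datum for which every $\la$ is admissible}

We make $f$ very small on a network of thin tubes. The network has small volume, yet it passes near every point and keeps $U$ finite there.

\begin{proof}[Proof of Theorem \ref{tall} {\rm b)}]
Let $n$ be an integer with $\Omega\subset(-n,n)^N$. Put $\Omega'=(-n-1,n+1)^N$, and extend $M$ to $\Omega'$ by $\alpha I$.

Since \eqref{log} fails, Lemma \ref{calc} iv) provides $t_i\to+\infty$ with $\log W(t_i)=o(t_i^{1/N'})$. Let $k_i=\lceil\log_2W(t_i)\rceil$. Passing to a subsequence, we may assume $W(t_i)\ge2$ and $k_i^{N'}\le4^{-i}t_i$. The integers $q_i=\lceil2^ik_i^{1/(N-1)}\rceil$ then satisfy
\begin{equation}\label{kq}
k_iq_i^{1-N}\le2^{-i},\qquad k_iq_i\le2^{1-i}t_i.
\end{equation}
Let $\Gamma_j$ be the union of the lines parallel to the axes through the points of $2^{-j}\mathbb Z^N$, and set
$$
G_i=\bigcup_{j=0}^{k_i}\{y\in\Omega':\dist(y,\Gamma_j)<2^{1-j}/q_i\}.
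$$
Then $|G_i|\le C(k_i+1)q_i^{1-N}\le C2^{-i}$. Define $f=\inf_if_i$, where $f_i=W(t_i)^{-2}$ on $G_i$ and $f_i=1$ elsewhere. Almost every point belongs to only finitely many $G_i$, so $0<f\le1$ a.e.

Fix $\la>0$. Let $u$ be the relaxed solution in $\Omega'$ with datum $\la f$, and let $U=T(u)$. By Lemma \ref{comp}, it is enough to show that $U$ is bounded in $\Omega$. We have $Lu\le\la$, so $u$ tends to zero at the boundary of the cube $\Omega'$. Hence there is a point $x^*\in\Omega'$ on the first coordinate axis with $U(x^*)<+\infty$.

Suppose that $U(x)\ge t_i$ for some $x\in\Omega$, with $i$ large. We join $x$ to $x^*$ by the following steps.
\begin{itemize}
\item One step of length at most $\sqrt N2^{-k_i}$ leads to a point of $2^{-k_i}\mathbb Z^N\cap[-n,n]^N$.
\item For $j=k_i,\dots,1$, we pass from $2^{-j}\mathbb Z^N$ to $2^{1-j}\mathbb Z^N$ along $\Gamma_j$, rounding the coordinates down one at a time. This takes at most $Nq_i$ steps of length $2^{-j}/q_i$.
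\item We go along $\Gamma_0$ to the origin and then to $x^*$, in at most $Cq_i$ steps of length at most $1/q_i$.
\end{itemize}
For a step of length $r$ starting at $y$, we have $B_{2r}(y)\subset\Omega'$ and
$$
W(t_i)r^2[\la f]_{y,r}\le C\la/W(t_i)\le1.
$$
For the first step this holds because $f\le1$ and $r\le\sqrt N/W(t_i)$. For the others it holds because $r\le1$ and $B_{2r}(y)\subset G_i$. Since $W$ is nondecreasing, Lemma \ref{harn} (with $q=N+1$) applies at every step, at any level in $[0,t_i]$, and each step lowers the level by $C_0$. There are at most $Ck_iq_i$ steps, so by \eqref{kq} the total loss is at most $t_i/2$. Thus $U(x^*)\ge t_i/2$, which is false for large $i$.

We conclude that $U<t_i$ in $\Omega$ for some $i$. Hence $\|u_\la\|_\infty<\si$ for every $\la$.
\end{proof}

\section{The case $\La_f^*<+\infty$}

\begin{proof}[Proof of Theorem \ref{tend} {\rm a)}]
We know that $0<\La_f^*<+\infty$, by \cite[Theorem 1.7]{blop} and Theorem \ref{tball}. Let $u=u_{\La_f^*}$ and $Z=\{u=\si\}$. In view of \eqref{mono}, it remains to prove $|Z|=0$. Assume the contrary.

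Let $g=\La_f^*f$ and $\max\{1,N/2\}<q<p$. By the maximal theorem, $g^*\in L^p(\re^N)$. Choose a density point $x_0\in\Omega$ of $Z$ which is also a Lebesgue point of $(g^*)^p$, and let $0<\eps<1$. If $r$ is small, then $Z$ fills at least half of $B_{\eps r}(y)$ for every $y\in B_r(x_0)$. We average the inequality of Lemma \ref{seg} over $x\in Z\cap B_{\eps r}(y)$, and use polar coordinates and H\"older's inequality, recalling that $2p>N$:
\begin{align*}
\Phi(u(y))&\le C\int_{B_{\eps r}(y)}\frac{\sqrt{g^*(\xi)}}{|\xi-y|^{N-1}}\,d\xi\\
&\le C(\eps r)^{1-\frac N{2p}}\|g^*\|_{L^p(B_{2r}(x_0))}^{1/2}\le C\eps^{1-\frac N{2p}}r.
\end{align*}
The last constant does not depend on $\eps$, $r$ or $y$. Hence $\sup_{B_r(x_0)}\Phi(u)=o(r)$ as $r\to0$.

Let $\rho>0$ be such that $g\ge2\rho$ near $x_0$. Fix $r$ so small that $g\ge2\rho$ and $\Phi(u)\le\frac12c_1\sqrt\rho\,r$ in $B_r(x_0)$. The function $\Phi$ is continuous on $[0,\si]$, and $u_\mu\to u$ uniformly as $\mu\to\La_f^*$. So for some $\mu<\La_f^*$ we have $\mu f\ge\rho$ and $\Phi(u_\mu)\le c_1\sqrt\rho\,r$ in $B_r(x_0)$. By Lemma \ref{core}, $u_\mu=\si$ in $B_{r/2}(x_0)$. This is impossible for $\mu<\La_f^*$.
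\end{proof}

From now on $M\equiv I$ and $\alpha=\beta=1$. Then \eqref{sub} is an equality, and $w_\la=e^{-T(u_\la)}$ solves
\begin{equation}\label{semi}
\Delta w_\la=\la fG(w_\la),\qquad G(w)=wW(-\log w),\quad G(0)=0.
\end{equation}
The function $G$ is nondecreasing on $[0,1]$, because $W'\le W$.

\begin{proof}[Proof of Theorem \ref{tend} {\rm b)}]
Let $\La_f<\mu<\la$. By the definition of $\La_f$, $\sup u_\mu=\si$. The function $u_\mu$ is continuous, and it tends to zero at $\partial\Omega$ since $-\Delta u_\mu\le\mu f$. So $w_\mu(x_0)=0$ at some $x_0\in\Omega$.

Put $c=\sqrt{\la/\mu}>1$, and choose an open set $\omega\Subset\Omega$ such that $cw_\mu>1$ in $\Omega\setminus\omega$. In particular $x_0\in\omega$. For all small $e\in\re^N$, the function $v=cw_\mu(\cdot+e)$ satisfies $v>1\ge w_\la$ on $\partial\omega$, and $c\mu f(\cdot+e)\le\la f$ in $\omega$. On $\omega\cap\{w_\la>v\}$ we have $w_\mu(\cdot+e)\le w_\la$, and therefore
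$$
\Delta(w_\la-v)=\la fG(w_\la)-c\mu f(\cdot+e)G(w_\mu(\cdot+e))\ge0.
$$
Testing with $(w_\la-v)^+$ gives $w_\la\le v$ in $\omega$. Thus $w_\la(x_0-e)=0$ for all small $e$, and $u_\la=\si$ on a ball. As $\la>\La_f$ is arbitrary, $\La_f^*\le\La_f$. The opposite inequality is clear.
\end{proof}

In the two examples below, $\Omega=B_1$ and $f$ is radial and bounded. By uniqueness $w_\la$ is radial, and being subharmonic it is nondecreasing in $|x|$.

\begin{example}\label{exa}
Let $\sqrt h\in L^1(0,\si)$, and let $f\ge0$ be smooth, nontrivial and zero in $B_{1/2}$. Then $w_\la$ is harmonic, hence constant, in $B_{1/2}$. So a solution exists if and only if $\|u_\la\|_\infty<\si$, which is an open condition on $\la$ by \eqref{mono}. There is no solution at the finite value $\La_f^*=\La_f$.
\end{example}

\begin{example}\label{exb}
Let $h(s)=(1-s)^{-\gamma}$ with $1<\gamma<2$. We construct $f$, lying between two positive constants, such that $\La_f<\La_f^*$. By l'H\^opital's rule $V_1\sim h$ and $T\sim H$ near $1$. Hence $W(t)\sim c\,t^b$ as $t\to+\infty$, with $c>0$ and $b=\gamma/(\gamma-1)>2$.

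Let $P$ be smooth, positive and $1$-periodic, and let $\mu>0$. By Floquet theory, $\phi''=\mu P\phi$ has a solution $\phi_\mu$ equal to $e^{-\vartheta(\mu)y}$ times a positive periodic function. Here $\vartheta(\mu)>0$, and $2\cosh\vartheta(\mu)$ is the trace of the monodromy matrix. As $P$ approaches a unit Dirac mass in each period, this trace tends to $2+\mu$, for which $\vartheta(\mu)\sim\log\mu$ at infinity. We can thus fix $\mu_1<\mu_2$, and then $P$, so that $\vartheta_i=\vartheta(\mu_i)$ satisfy
$$
\vartheta_1<\vartheta_2,\qquad\mu_1\vartheta_1^{-b}<\mu_2\vartheta_2^{-b}.
$$
Put $a=2/(b-2)$, $y=|x|^{-a}$ and $v_i(x)=\phi_{\mu_i}(y)$, with $v_i(0)=0$. These functions are $C^2$ near the origin. Since $|\D y|^2=a^2y^b$ and $\Delta y=O(y^{b-1})$, as $x\to0$ we have
$$
\Delta v_i=(a^2\mu_iP(y)+o(1))y^bv_i,\qquad G(v_i)=(c\vartheta_i^b+o(1))y^bv_i.
$$
Hence $\Delta v_i=(\la_i+o(1))P(y)G(v_i)$, where $\la_i=a^2\mu_i/(c\vartheta_i^b)$ and $\la_1<\la_2$. Fix $\la_0\in(\la_1,\la_2)$. If $r_0$ is small and $\la$ is close to $\la_0$, then for $0<|x|\le r_0$
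$$
0<v_2<v_1<\tfrac12,\qquad\Delta v_1\le\la P(y)G(v_1),\qquad\Delta v_2\ge\la P(y)G(v_2).
$$

Let $f=P(|x|^{-a})$ in $B_{r_0}$ and $f=k>0$ elsewhere. By Lemma \ref{comp}, $w_{\la_0}(r_0)$ depends continuously on $k$. It vanishes for large $k$, by Lemma \ref{core} and radial monotonicity. It exceeds $1/2$ if $r_0$ and $k$ are small, because $-\Delta u_{\la_0}\le\la_0f$. So we can choose $r_0$ and then $k$ with $v_2(r_0)<w_{\la_0}(r_0)<v_1(r_0)$. By \eqref{mono} these inequalities persist for $\la$ near $\la_0$, and comparison in \eqref{semi} gives $v_2\le w_\la\le v_1$ in $B_{r_0}$.

Thus, for all $\la$ in an interval around $\la_0$, the function $u_\la$ equals $1$ at the origin and nowhere else. These functions are solutions, and $\La_f<\la_0<\La_f^*$.
\end{example}

\end{document}
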